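\documentclass[twocolumn,floatfix,prl,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Gapless Bands and Anisotropy of the Superstripe Spectrum at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the Bogoliubov spectrum of the stripe phase of a Raman spin-orbit-coupled Bose-Einstein condensate without expanding in the Raman coupling or in the interaction. We prove that the frequencies vanish only at reciprocal lattice vectors and that, outside a set of couplings of measure zero, exactly two bands are gapless. The divergences of the static structure factor and of the static response are obtained, with their coefficients, at every Bragg peak. At each wave number and for each $r$, the sum of the $r$ lowest frequencies can only decrease as the wave vector turns from parallel to orthogonal to the stripes. The second band taken alone can violate this rule. An exact formula for the superfluid density shows that, for weak Raman coupling and any density, it vanishes at the spinodal while both transverse sound velocities stay finite.
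\end{abstract}

\maketitle

A supersolid breaks gauge symmetry and translational symmetry at the same time \cite{Andreev,Leggett}, and each broken symmetry is expected to produce a gapless branch of excitations \cite{Watanabe}. Symmetry alone, however, does not exclude additional soft modes, and it does not order the frequencies found in different directions. These questions depend on the Hamiltonian, and for a modulated ground state they are usually answered numerically.

Condensates with Raman-induced spin-orbit coupling \cite{Lin} have a supersolid stripe phase \cite{Ho,Li2012}, whose density modulations \cite{Ketterle,Putra} and collective modes \cite{Chisholm} have been observed. Li, Martone, Pitaevskii, and Stringari \cite{Li2013} computed its Bogoliubov spectrum for one choice of the interaction parameters. They found two gapless bands, with sound slower across the stripes than along them, and used sum-rule inequalities to show that the structure factor and the static response diverge at the Bragg vector. Later work treated the superfluid density \cite{Chen}, the dynamics of the fringes \cite{Geier}, and traveling stripes \cite{Traveling}. Martone and Stringari \cite{MS} obtained analytic results to second order in the Raman coupling. Most recently, Poli {\it et al.} \cite{Poli} derived the sound velocities at all angles from a hydrodynamic theory. That theory takes the two slow modes as its starting point, is restricted to long wavelengths, and neglects the coupling between strain and density.

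In this Letter we establish the double gapless band structure at arbitrary coupling, up to a set of parameters of measure zero. We also prove an angular inequality that holds for any number of bands at every wave number. The same analysis gives the exact form of the Bragg singularities and shows how the stripes lose their stability. All results refer to Bogoliubov theory at zero temperature in an infinite system.

With $\hbar=m=1$ the single-particle Hamiltonian is
\begin{equation}
h_0=\tfrac12\left[(p_x-k_0\sigma_z)^2+p_\perp^2\right]+\tfrac{\Omega}{2}\sigma_x .
\end{equation}
The interaction energy density is $(g_dn^2+g_ss^2)/2$, where $n$ and $s$ are the total and spin densities and $g_{d,s}=(g\pm g_{\uparrow\downarrow})/2$. We take $k_0,\Omega,g_d>0$. The change of basis $\psi_\uparrow=(\Psi_1+i\Psi_2)/\sqrt2$, $\psi_\downarrow=-(\Psi_1-i\Psi_2)/\sqrt2$ maps $\sigma_x$ to $-\tau$ and $\sigma_z$ to $-iJ$, with
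\begin{equation}
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The stripe wave function of Ref.~\cite{Li2013} obeys $\psi_\downarrow=-\psi_\uparrow^*$. In the new basis it is a real two-component vector $f(x)$, with $n=|f|^2$ and $s=0$. Denoting spatial averages by $\langle\cdot\rangle$, its grand-canonical energy density is
\begin{equation}
\begin{split}
\mathcal E[f]&=\left\langle\tfrac12|f'|^2+k_0f\cdot Jf'+V(f)\right\rangle,\\
V(f)&=\tfrac{g_d}{2}|f|^4-\lambda|f|^2-\tfrac{\Omega}{2}f\cdot\tau f,
\end{split}\label{eq:E}
\end{equation}
where $\lambda=\mu-k_0^2/2$. Let $P=-\inf\mathcal E$, the infimum being taken over real periodic fields of all periods.

By a stripe state we mean a minimizer with $f(x+d)=-f(x)$, where $d=\pi/k_1$ is the period of the density, and with $P>P_0\equiv-\min V$. The last condition says that the stripes have lower energy than the zero-momentum phase. We take the existence of this state as the definition of the regime under study. It is independent of $g_s$ and solves $L_0f=0$, where
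\begin{equation}
L_0=-\tfrac12\partial_x^2+k_0J\partial_x-\tfrac{\Omega}{2}\tau-\lambda+g_dn .
\end{equation}

Neither $f'$ nor $f$ vanishes anywhere. To see this, note that stationarity under stretching of $x$ gives
\begin{equation}
K\equiv\langle|f'|^2\rangle=-k_0\langle f\cdot Jf'\rangle .\label{eq:virial}
\end{equation}
The quantity $|f'|^2/2-V$ is independent of $x$, and by Eqs.~(\ref{eq:E}) and (\ref{eq:virial}) its average is $P$. Hence $|f'|^2\ge2(P-P_0)>0$. Suppose now that $f(x_0)=0$. Repeating the piece of $f$ on $[x_0,x_0+d]$ with period $d$ gives a continuous field of the same energy. This field is a minimizer and must be smooth, yet its derivative jumps by $2f'(x_0)\neq0$, a contradiction.

We write the fluctuating order parameter as $e^{-i\mu t}(f+a+ib)$ with real $a$ and $b$. The linearized equations are $\partial_ta=L_-b$ and $\partial_tb=-L_+a$, where
\begin{equation}
L_+=L_0+2g_dff^T,\qquad L_-=L_0+2g_s(Jf)(Jf)^T
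\end{equation}
for fluctuations that depend on $x$ only. For Bloch waves with wave vector $\mathbf q$ these operators become
\begin{equation}
L_\pm(\mathbf q)=L_\pm+iq_xA+\tfrac12q^2,\qquad A=-\partial_x+k_0J .\label{eq:Bloch}
\end{equation}
They act on $d$-antiperiodic fields with the scalar product $\langle u,v\rangle=\langle u^*\cdot v\rangle$. The squared frequencies $\omega_1^2\le\omega_2^2\le\cdots$ are the eigenvalues of $L_-(\mathbf q)L_+(\mathbf q)$, and they are continuous in $\mathbf q$. The two broken symmetries give $L_+f'=0$ and $L_-f=0$.

Since both zero modes are free of nodes, each operator reduces to a scalar one, as in Hill's treatment of periodic orbits \cite{Hill}. Let $(L,F)$ stand for $(L_+,f')$ or $(L_-,f)$, and define
\begin{equation}
\begin{split}
w&=JF\cdot F'/|F|^2-k_0,\\
H&=-\tfrac12\partial_x|F|^2\partial_x+JF\cdot LJF-2w^2|F|^2 .
\end{split}
\end{equation}
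We label the two cases $w_\pm$ and $H_\pm$. For a scalar $\alpha(x)$ and any field $u$ one has $L(\alpha u)=\alpha Lu+\alpha'Au-\alpha''u/2$. Moreover,
\begin{equation}
F\cdot AF=-\tfrac12(|F|^2)',\qquad JF\cdot AF=-w|F|^2 .\label{eq:AF}
\end{equation}
Any Bloch wave can be written as $u=\alpha F+\beta JF$, and integration by parts gives
\begin{equation}
\langle u,Lu\rangle=\tfrac12\left\langle|F|^2|\alpha'-2w\beta|^2\right\rangle+\langle\beta,H\beta\rangle .\label{eq:Hill}
\end{equation}

The reciprocal lattice vectors are $\mathbf G=G\hat{\mathbf x}$ with $G\in2k_1\mathbf Z$. If $q_x\notin2k_1\mathbf Z$, the equation $\alpha'=2w\beta$ has a Bloch solution for every $\beta$. At such a wave number $L$ is therefore nonnegative exactly when $H$ is. By Floquet theory \cite{Hill}, the lowest eigenvalue of $H$ attains its minimum only at $q_x\in2k_1\mathbf Z$, where it is simple and has a positive eigenfunction. Thus $L(\mathbf q)\ge0$ for all $\mathbf q$ if and only if $H\ge0$ on periodic functions.

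Minimality of $f$ against perturbations of all commensurate periods gives $L_+(\mathbf q)\ge0$, hence $H_+\ge0$. For the second operator we set $f=\sqrt n\,(\cos\varphi,\sin\varphi)$. Then $w_-=\varphi'-k_0$, the stationary equation gives $(nw_-)'=\Omega n\sin2\varphi$, and
\begin{equation}
H_-=-\tfrac12\partial_xn\partial_x+\Omega n\cos2\varphi-2nw_-^2+2g_sn^2 .\label{eq:Hminus}
\end{equation}
The lowest eigenvalue of $H_-$ increases strictly with $g_s$ and crosses zero at a single value $g^*$, the spinodal. Wherever the stripes are the ground state one has $g_s\ge g^*$. The condition $g_s>g^*$, assumed from now on, thus covers the whole interior of the stripe phase. It also covers the states that are metastable against spin polarization.

Our first result fixes the number of gapless bands.

(I) {\it For all couplings, $\omega_1(\mathbf q)>0$ unless $\mathbf q$ is a reciprocal lattice vector. For all $(\mu/k_0^2,\Omega/k_0^2)$ outside a set of measure zero, $\omega_1$ and $\omega_2$ vanish at these vectors and $\inf_{\mathbf q}\omega_3>0$. Both bands then have a positive sound velocity in every direction, with the possible exception of the lower band exactly along $x$.}

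The first statement follows from Eq.~(\ref{eq:Hill}). Away from the reciprocal lattice, either $H_\pm$ is strictly positive or $q_\perp^2/2>0$ is added to a nonnegative operator. Both $L_\pm(\mathbf q)$ are then strictly positive.

For the rest we need the kernels at $\mathbf q=0$. Since $H_->0$, the kernel of $L_-$ is spanned by $f$. We call the couplings exceptional if $L_+$ has a zero mode $u$ independent of $f'$. By Eq.~(\ref{eq:Hill}), its component $\beta$ is a zero mode of $H_+\ge0$ and can be taken positive. Therefore
\begin{equation}
\langle u,Jf'\rangle=\langle|f'|^2\beta\rangle>0 .
\end{equation}
This means that an extra soft mode necessarily couples to a change of $k_0$. Replace $k_0$ by $k_0+\delta$ at fixed $\lambda$, $\Omega$, and $g_d$, and insert the trial field $f-C\delta u$ into Eq.~(\ref{eq:E}). Because $\langle u,L_+u\rangle=0$,
\begin{equation}
\begin{split}
P(k_0+\delta)\ge{}&P(k_0)-\delta\langle f\cdot Jf'\rangle\\
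&+2C\delta^2\langle u,Jf'\rangle+O(\delta^3).
\end{split}
\end{equation}
The constant $C$ is arbitrary, so the second difference $[P(k_0+\delta)+P(k_0-\delta)-2P(k_0)]/\delta^2$ tends to infinity as $\delta\to0$.

On the other hand, $P$ is finite and is a supremum of affine functions of $k_0$. It is convex, and its second difference has a finite limit for almost every $k_0$. By Fubini's theorem the exceptional couplings form a null set. The constant $g_d$ scales out of Eq.~(\ref{eq:E}), and the problem is invariant under $(\lambda,k_0,\Omega)\to(z^2\lambda,zk_0,z^2\Omega)$. The exceptional set is therefore also null in the plane $(\mu/k_0^2,\Omega/k_0^2)$.

Let the couplings be nonexceptional. The Hermitian operator
\begin{equation}
\mathcal L(\mathbf q,\omega)=\begin{pmatrix}L_+(\mathbf q)&-i\omega\\ i\omega&L_-(\mathbf q)\end{pmatrix}
\end{equation}
is singular precisely at $\omega=\pm\omega_j$. At $\mathbf q=0$, $\omega=0$ its kernel is spanned by $(f',0)$ and $(0,f)$, and the rest of its spectrum is separated from zero. Eliminating the complement of the kernel gives a $2\times2$ matrix $M$, analytic near the origin. Its first-order terms vanish because $A$ is real and antisymmetric, $\langle f,f'\rangle=0$, and $\langle f',Af\rangle$ does not enter. Second-order perturbation theory gives, up to cubic terms,
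\begin{equation}
M=\begin{pmatrix}\kappa_s(c_s^2q^2-\omega^2)&-\gamma q_x\omega\\-\gamma q_x\omega&\kappa_d(c_d^2q^2-\omega^2)\end{pmatrix}.\label{eq:M}
\end{equation}
Here, with $t=q_x/q$ and $\bar n=\langle n\rangle$,
\begin{equation}
c_d^2=\frac{\bar n-(\bar n-\rho_s)t^2}{2\kappa_d},\quad
c_s^2=\frac{K-(K-B)t^2}{2\kappa_s},\label{eq:cdcs}
\end{equation}
and the coefficients are
\begin{equation}
\begin{aligned}
\kappa_d&=\langle f,L_+^{-1}f\rangle,&\kappa_s&=\langle f',L_-^{-1}f'\rangle,\\
\bar n-\rho_s&=2\langle Af,L_-^{-1}Af\rangle,&K-B&=2\langle Af',L_+^{-1}Af'\rangle,\\
\gamma_-&=\langle f',L_-^{-1}Af\rangle,&\gamma_+&=\langle f,L_+^{-1}Af'\rangle,
\end{aligned}\label{eq:coef}
\end{equation}
with $\gamma=\gamma_--\gamma_+$. Each inverse acts on the complement of the corresponding zero mode, so $0<\kappa_{d,s}<\infty$. The constant $\rho_s$ is the superfluid density along $x$, and $B$ is the compression modulus of the stripes at fixed $\mu$.

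Since $\det M(0,\omega)=\kappa_d\kappa_s\omega^4+O(\omega^5)$, Rouch\'e's theorem gives exactly four small zeros at small $\mathbf q$, namely $\pm\omega_1$ and $\pm\omega_2$. The third band is then positive everywhere. It is periodic in $q_x$ and increases with $q_\perp$, so it is bounded away from zero. The sound velocities $c_1\le c_2$ solve
\begin{equation}
(c^2-c_d^2)(c^2-c_s^2)=\Gamma t^2c^2,\qquad\Gamma=\frac{\gamma^2}{\kappa_d\kappa_s}.\label{eq:sound}
\end{equation}
This equation has the form familiar from supersolid hydrodynamics \cite{Poli,Hydro,Platt}. Here it includes the strain-density coupling $\gamma_+$, and the absence of other slow modes has been proved.

It remains to determine the signs of the stiffnesses. Let $R$ stand for $\rho_s$ or $B$. By Eq.~(\ref{eq:coef}), $R$ is the minimum of $\langle|F|^2\rangle+4\langle u,AF\rangle+2\langle u,Lu\rangle$ over real $u$. Equations (\ref{eq:AF}) and (\ref{eq:Hill}) turn this into
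\begin{equation}
R=\min_{\alpha,\beta}\left[\left\langle|F|^2(1+\alpha'-2w\beta)^2\right\rangle+2\langle\beta,H\beta\rangle\right],
\end{equation}
with $\alpha$ and $\beta$ periodic. In particular $B\ge0$. If $H>0$, the minimizer satisfies
\begin{equation}
|F|^2(1+\alpha'-2w\beta)=R,\qquad H\beta=Rw .\label{eq:EL}
\end{equation}
Dividing the first equation by $|F|^2$ and averaging, we find
\begin{equation}
\frac1{\rho_s}=\left\langle\frac1n\right\rangle+2\langle w_-,H_-^{-1}w_-\rangle,\label{eq:rhos}
\end{equation}
and the same formula for $1/B$ with $|f'|^2$, $w_+$, and $H_+$. The first term of Eq.~(\ref{eq:rhos}) is Leggett's integral \cite{Leggett}. The second is the exact value of the discrepancy noted in Ref.~\cite{MS}.

We conclude that $c_d>0$ for all $t$ and $c_s>0$ for $|t|<1$. Equation (\ref{eq:sound}) gives $c_1c_2=c_dc_s$ and $c_2\ge\max(c_d,c_s)$, which completes the proof of (I). Exactly along $x$, the lower velocity is positive if and only if $B>0$.

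We next consider the density response per particle, $\chi(\mathbf q,\omega)=\sum_j2S_j\omega_j/(\omega_j^2-\omega^2)$. Here $S_j$ is the contribution of the $j$th band to the structure factor $S=\sum_jS_j$. The inequalities of Ref.~\cite{Li2013} bound $S$ and $\chi$ from below near the first Bragg vector. They can be replaced by asymptotic equalities at all Bragg vectors.

(II) {\it Let the couplings be nonexceptional, let $G\ne0$, and put $n_G=\langle ne^{-iGx}\rangle$. As $\mathbf k\to0$ along any direction in which $c_s>0$,}
\begin{align}
\chi(\mathbf G+\mathbf k,0)&=\frac{G^2|n_G|^2}{\bar n\,(Bk_x^2+Kk_\perp^2)}+O(1/k),\label{eq:chi}\\
S(\mathbf G+\mathbf k)&=\frac{G^2|n_G|^2}{4\bar n\kappa_s\,k}\,\frac{c_d+c_s}{c_s(c_1+c_2)}+O(|\ln k|).\label{eq:S}
\end{align}

A scalar potential acts on the linearized equations through the source $\Phi=(e^{iGx}f,0)$, so that $\chi=(2/\bar n)\langle\Phi,\mathcal L(\mathbf k,\omega)^{-1}\Phi\rangle$. This source is orthogonal to $(0,f)$, and its overlap with $(f',0)$ has modulus $|Gn_G|/2$. At imaginary frequency $\omega=i\nu$, the determinant of the matrix (\ref{eq:M}) is $\kappa_d\kappa_s(\nu^2+c_1^2k^2)(\nu^2+c_2^2k^2)$. Hence $M^{-1}=O(\epsilon^{-2})$ with $\epsilon=k+|\nu|$, and for small $\epsilon$
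\begin{equation}
\chi=\frac{G^2|n_G|^2}{2\bar n\kappa_s}\,\frac{\nu^2+c_d^2k^2}{(\nu^2+c_1^2k^2)(\nu^2+c_2^2k^2)}+O(1/\epsilon).\label{eq:chinu}
\end{equation}
Setting $\nu=0$ gives Eq.~(\ref{eq:chi}). Equation (\ref{eq:S}) follows from $S=\pi^{-1}\int_0^\infty\chi\,d\nu$. Frequencies $\nu$ above a fixed value contribute a bounded amount to this integral, because the $f$-sum rule gives $\chi\le|\mathbf G+\mathbf k|^2/\nu^2$.

When $c_1\ne c_2$, the residue at the upper pole is proportional to $c_2^2-c_d^2$. By Eq.~(\ref{eq:sound}) this is nonzero whenever $\gamma k_x\ne0$. In that case the upper band also contributes to the divergence, which Ref.~\cite{Li2013} attributed to the lower band.

We now compare different directions of propagation. The following result has no exceptional couplings and is not restricted to phonons.

(III) {\it For every $q>0$ and every $r\ge1$, the sum $\omega_1+\cdots+\omega_r$ is an even concave function of $t=q_x/q\in[-1,1]$. It is therefore nonincreasing in $|t|$, and in particular}
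\begin{equation}
\sum_{j=1}^r\omega_j(q\hat{\mathbf x})\le\sum_{j=1}^r\omega_j(\mathbf q)\le\sum_{j=1}^r\omega_j(q\hat{\mathbf y}).\label{eq:major}
\end{equation}

By continuity it suffices to take $|t|<1$, where $L_\pm(\mathbf q)>0$. We use the variational principle
\begin{equation}
\sum_{j=1}^r\omega_j=\min\frac12\sum_{i=1}^r\left[\langle u_i,L_+(\mathbf q)u_i\rangle+\langle v_i,L_-(\mathbf q)v_i\rangle\right],\label{eq:KyFan}
\end{equation}
with the constraint $\langle u_i,v_j\rangle=\delta_{ij}$. It goes back to Thouless for $r=1$, and is known for matrices at any $r$ \cite{KyFan}. We include a short proof for operators.

The singular value decomposition of the compact operator $L_+(\mathbf q)^{-1/2}L_-(\mathbf q)^{-1/2}$ provides complete sets of modes with $L_+(\mathbf q)a_j=\omega_jb_j$, $L_-(\mathbf q)b_j=\omega_ja_j$, and $\langle a_i,b_j\rangle=\delta_{ij}$. Expand $u_i=\sum_jU_{ji}a_j$ and $v_i=\sum_jW_{ji}b_j$. The constraint becomes $U^\dagger W=1$, and the functional becomes $\sum_j\omega_jp_j$ with $p_j=\sum_i(|U_{ji}|^2+|W_{ji}|^2)/2$. Deleting the first $l$ rows of $U$ and $W$ changes $U^\dagger W$ by a matrix of rank at most $l$. The remaining product thus has trace norm at least $r-l$, and the Cauchy-Schwarz inequality gives $\sum_{j>l}p_j\ge r-l$. With $\omega_0=0$,
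\begin{equation}
\sum_j\omega_jp_j=\sum_{l\ge0}(\omega_{l+1}-\omega_l)\sum_{j>l}p_j\ge\sum_{j=1}^r\omega_j .
\end{equation}
The first $r$ modes give equality, which proves Eq.~(\ref{eq:KyFan}).

At fixed $q$ the operators (\ref{eq:Bloch}) are affine in $t$. Equation (\ref{eq:KyFan}) is then a minimum of affine functions, and is concave. Complex conjugation maps $t$ to $-t$ and leaves the spectrum unchanged. This proves (III).

The principle (\ref{eq:KyFan}) also gives explicit bounds. Take $u_1,v_1\propto f$ and $u_2,v_2\propto f'$, and optimize their normalizations. For every $\mathbf q$ one finds $\omega_1\le\min(E_d,E_s)$ and $\omega_1+\omega_2\le E_d+E_s$, where $E_{d,s}^2=\bar c_{d,s}^2q^2+q^4/4$ and
\begin{equation}
\bar c_d^2=\frac{g_d\langle n^2\rangle}{\bar n},\quad
\bar c_s^2=\frac{\langle g_sn^2\varphi'^2-g_dn'^2/4\rangle}{K}.
\end{equation}
These bounds require only the ground-state profile.

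For the lower sound velocity the anisotropy is strict. If $Af$ vanished, we would have $w_-=0$, which contradicts $(nw_-)'=\Omega n\sin2\varphi$. Since $Af$ is antiperiodic, its derivative $Af'$ is nonzero too. For nonexceptional couplings Eq.~(\ref{eq:coef}) then gives $\rho_s<\bar n$ and $B<K$. Consequently $c_1(t)\le\min(c_d,c_s)<c_1(0)$ for $t\ne0$, and by concavity $c_1$ decreases strictly with $|t|$. We show below that the same is not true of $c_2$.

Our last result concerns the limit of metastability, which was located numerically in Ref.~\cite{MS}. Let $\beta_0>0$ be the zero mode of $H_-$ at $g_s=g^*$.

(IV) {\it Suppose that the couplings are nonexceptional and $\langle w_-\beta_0\rangle\ne0$. As $g_s$ decreases to $g^*$,}
\begin{equation}
\rho_s\simeq\frac{\langle n^2\beta_0^2\rangle}{\langle w_-\beta_0\rangle^2}\,(g_s-g^*),\label{eq:spinodal}
\end{equation}
{\it and $c_1$ vanishes along $x$. Both transverse velocities have positive limits, and Leggett's integral does not change. The hypotheses hold at any density if $\Omega$ is small enough.}

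Near $g^*$ the lowest eigenvalue of $H_-$ is $2(g_s-g^*)\langle n^2\beta_0^2\rangle/\langle\beta_0^2\rangle$ to first order. Inserting it into Eq.~(\ref{eq:rhos}) gives Eq.~(\ref{eq:spinodal}), and along $x$ we have $c_1\le c_d\to0$. At $g_s=g^*$ the equation $\alpha'=2w_-\beta_0$ has no periodic solution, so by Eq.~(\ref{eq:Hill}) the kernel of $L_-$ is still spanned by $f$ alone. Thus $\kappa_s$ stays finite, and the transverse velocities $(\bar n/2\kappa_d)^{1/2}$ and $(K/2\kappa_s)^{1/2}$ stay positive. If $B>0$, the upper velocity along $x$ also stays positive. The ratio of its longitudinal and transverse values, which gives access to $\rho_s$ in perturbation theory \cite{MS}, therefore ceases to do so near the spinodal.

To verify the hypotheses of (IV), and to show that (III) cannot be improved to a band-by-band inequality, we turn to small $\Omega$. We set $k_0=1$, $\eta=g_d\bar n$, and $\eta_s=g_s\bar n$. The stripe state is the branch that starts from $f=\sqrt{\bar n}\,(\cos x,\sin x)$ at $\Omega=0$. There $H_+=\bar n(-\partial_x^2/2+2\eta)$ and $H_-=\bar n(-\partial_x^2/2+2\eta_s)$. By continuity $f$ and $f'$ have no zeros and $H_+>0$ on this branch. It is therefore nonexceptional and has $B>0$. Its expansion is \cite{MS}
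\begin{equation}
\begin{split}
n&=\bar n\left[1+\frac{\Omega\cos2k_1x}{2(1+\eta)}\right]+O(\Omega^2),\\
k_1&=1-\frac{\Omega^2}{8}\left[1-\frac{\eta}{(1+\eta)^2}\right]+O(\Omega^3).
\end{split}\label{eq:pert}
\end{equation}
The equation for $\varphi$ gives $w_-=-(\Omega/2)\cos2k_1x+O(\Omega^2)$, while $\langle w_-\rangle=k_1-1$ exactly.

The terms of first order in Eq.~(\ref{eq:Hminus}) have zero average, so $g^*=O(\Omega^2)$. Normalizing $\langle\beta_0\rangle=1$, we find $\beta_0=1-(\Omega/2)\cos2k_1x+O(\Omega^2)$. Hence
\begin{equation}
\langle w_-\beta_0\rangle=\frac{\Omega^2\eta}{8(1+\eta)^2}+O(\Omega^3)\neq0,
\end{equation}
as claimed in (IV).

We finally compute $\gamma$ to order $\Omega^2$ at fixed $\eta_s>0$. The minimizer (\ref{eq:EL}) is $-L_-^{-1}Af$. Taking its scalar product with $f'$ gives
\begin{equation}
\gamma_-=\tfrac12(\rho_s-\bar n)-\langle n\beta\rangle,\qquad H_-\beta=\rho_sw_- .
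\end{equation}
The first harmonic of $\beta$ is $\beta_1\cos2k_1x$ with $\beta_1=-\Omega/[4(1+\eta_s)]$. Averaging the equation for $\beta$ fixes its mean value:
\begin{equation}
2\eta_s\left[\langle\beta\rangle+\frac{\Omega\beta_1}{2(1+\eta)}\right]+\frac{\Omega\beta_1}{2}=k_1-1 .
\end{equation}
Together with Eqs.~(\ref{eq:rhos}) and (\ref{eq:pert}), this yields
\begin{equation}
\begin{split}
\frac{\rho_s}{\bar n}&=1-\frac{\Omega^2}{8}\left[\frac1{(1+\eta)^2}+\frac1{1+\eta_s}\right],\\
\frac{\langle n\beta\rangle}{\bar n}&=\frac{\Omega^2\eta}{16(1+\eta)}\left[\frac1{\eta_s(1+\eta)}-\frac1{1+\eta_s}\right].
\end{split}
\end{equation}

To find $\gamma_+$, differentiate the stripe state with respect to $\mu$. One has $\partial_\mu f=\ell xf'+u$, where $\ell=\partial_\mu\ln k_1$ and $u$ is antiperiodic. The stationary equation gives $L_+u=f-\ell Af'$, and Eq.~(\ref{eq:virial}) gives $\ell K+2\langle u,Af'\rangle=0$. Hence $\gamma_+=-B\ell/2$. To leading order $B=\bar n$ and $\mu=\eta$, so $\gamma_+=-\bar n\Omega^2(1-\eta)/[16(1+\eta)^3]$. The strain-density term is thus of the same order as $\gamma_-$. Their difference is
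\begin{equation}
\gamma=-\frac{\bar n\Omega^2}{16(1+\eta)}\left[\frac{2\eta}{(1+\eta)^2}+\frac1{1+\eta_s}+\frac{\eta}{\eta_s(1+\eta)}\right],
\end{equation}
which never vanishes.

At $\Omega=0$ one has $\kappa_d=\bar n/2\eta$ and $\kappa_s=\bar n/2\eta_s$, and the squared transverse velocities are $\eta$ and $\eta_s$. For small $\Omega$ there is therefore a value of $g_{\uparrow\downarrow}$ close to zero at which the two transverse velocities take a common value $c_\perp$. At this point Eq.~(\ref{eq:sound}) gives
\begin{equation}
c_{2,1}=c_\perp\pm\frac{\sqrt\Gamma}{2}|t|+O(t^2),\quad
\sqrt\Gamma\simeq\frac{\Omega^2\eta(1+2\eta)}{4(1+\eta)^3}.
\end{equation}
The upper sound is then faster at oblique angles than parallel to the stripes, and by continuity this remains true for nearby values of $g_{\uparrow\downarrow}$. The sums in (III) therefore cannot be replaced by individual frequencies.

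In conclusion, the stripe phase has exactly two gapless Bogoliubov bands for almost all couplings, and no zero frequency away from the reciprocal lattice for any coupling. The slower sound found across the stripes in Ref.~\cite{Li2013} reflects a concavity law for sums of frequencies that holds at all wave numbers. Equations (\ref{eq:chi}), (\ref{eq:S}), and (\ref{eq:major}) can be tested by Bragg spectroscopy. Three points remain open at general coupling. We have not shown that the exceptional set is empty, that $B$ is strictly positive, or that the upper velocity by itself is smaller along $x$ than along the stripes.

\end{document}
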